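\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
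\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}

\title{On Cofinite Subalgebras of Rings of Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the ring $\DD(X)$ of differential operators on a smooth affine variety in characteristic zero. We determine all subalgebras over which $\DD(X)$ is finitely generated as a left and as a right module. They are the fixed rings of finite groups acting on $\DD(X')$, where $X'$ is an \'etale Galois cover of $X$ and the group contains the covering group. This solves a problem of Knop. For the Weyl algebra no cover is needed, and these subalgebras correspond bijectively to the finite groups of automorphisms. We also settle the one-sided version of the problem, and we answer Knop's question about the Bernstein filtration.
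\end{abstract}

\maketitle

\section{Introduction}

Algebras are associative and unital, and $\kk$ denotes an algebraically closed field of characteristic zero. A subalgebra $R$ of an algebra $A$ is \emph{left cofinite} if $A$ is a finitely generated left $R$-module. It is \emph{cofinite} if $A$ is finitely generated over $R$ on both sides. We study these notions for the ring $A=\DD(X)$ of differential operators on a smooth irreducible affine $\kk$-variety $X$. The basic case is the Weyl algebra $A_n=\DD(\mathbb{A}^n)$.

A commutative algebra has a great many cofinite subalgebras. For instance, every subalgebra of $\kk[t]$ other than $\kk$ is cofinite. The following theorem of Levasseur and Stafford was an early sign that differential operators behave differently.

\begin{theorem}[see \cite{LS}]
Let $V$ be a finite-dimensional complex vector space and let $G\subseteq\mathrm{GL}(V)$ be a finite group. Then the invariant polynomials and the invariant operators with constant coefficients generate all of $\DD(V)^G$.
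\end{theorem}

Knop \cite{Kn} generalized this result. He calls $R\subseteq\DD(X)$ \emph{graded cofinite} if the extension of associated graded rings, taken for the order filtration, is finite. He proved that, up to automorphisms, such subalgebras correspond to uniformly ramified finite morphisms. Graded cofinite subalgebras are cofinite. The converse fails, because a finite group of automorphisms of $\DD(X)$ need not preserve the order filtration. The final remark of \cite{Kn} therefore raises the following problem.

\begin{problem}[Knop]
Classify all cofinite subalgebras of $\DD(X)$. As a first step, find the subalgebras of $A_n$ that are graded cofinite for the Bernstein filtration.
\end{problem}

We solve both parts. Here is the main result, which is proved in Section~\ref{sec:class}.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:A}
A subalgebra $R\subseteq\DD(X)$ is cofinite if and only if there are a connected finite \'etale Galois cover $X'\to X$, with group $H$, and a finite group $G$ with $H\subseteq G\subseteq\Aut_{\kk}\DD(X')$ such that
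\[
R=\DD(X')^G\subseteq\DD(X')^H=\DD(X)\,.
\]
\end{theorem}

The cover accounts for subalgebras such as $\DD(Y)\subseteq\DD(X)$, where $X\to Y$ is finite \'etale but not Galois.

Finiteness on one side only is a weaker condition. For example, $\kk+A_1x$ is left cofinite in $A_1=\kk\langle x,\partial\rangle$, but it is not cofinite. This turns out to be the only new phenomenon.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:B}
A subalgebra $R\subseteq\DD(X)$ is left cofinite if and only if it lies in a cofinite subalgebra $B$ and contains a non-zero left ideal of $B$.
\end{theorem}

Section~\ref{sec:Weyl} is devoted to the Weyl algebra. There the answer takes the form of a Galois correspondence in which no normality condition appears.

\begin{theorem}[see Theorems~\ref{thm:Weyl} and~\ref{thm:Bernstein}]\label{thm:C}
The map
\[
\left\{\begin{array}{c}\text{finite subgroups}\\ \text{of $\Aut_{\kk}A_n$}\end{array}\right\}
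\longrightarrow
\left\{\begin{array}{c}\text{cofinite subalgebras}\\ \text{of $A_n$}\end{array}\right\},
\quad G\longmapsto A_n^G
\]
is bijective. The subalgebra $A_n^G$ is graded cofinite for the Bernstein filtration if and only if $G$ consists of affine symplectic transformations.
\end{theorem}

In particular, one can identify a cofinite subalgebra by computing the automorphisms that fix its generators.

\begin{example}[see Example~\ref{ex:quaternion}]
The two operators $x^4+\partial^4$ and $(x\partial+\partial x)^2$ generate the fixed ring of the quaternion group of order $8$ in $A_1$. This group contains the Fourier transform, so it does not preserve the order filtration.
\end{example}

The difficulty in Theorem~\ref{thm:A} is to produce automorphisms from a mere finiteness condition. We do so in Section~\ref{sec:charp}, modulo a large prime $p$. There the extension is governed by an extension of centers, which the Poisson bracket forces to be unramified in codimension one. After passing to a cover we get a Galois group, which at first acts only on the quotient division ring. A computation modulo high powers of $p$ shows that it preserves the differential operators. Valuations at infinity then bound the size of these automorphisms independently of $p$, and this lets us return to characteristic zero.

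Several ingredients come from earlier work. The symplectic structure on the center modulo $p$ was exploited by Tsuchimoto \cite{Ts} and by Belov-Kanel and Kontsevich \cite{BK}. Cuadra, Etingof and Walton \cite{CEW1,CEW2} proved that actions of finite-dimensional Hopf algebras on $A_n$ factor through groups. From them we take the coprimality argument in Lemma~\ref{lem:center} and the idea of working modulo powers of $p$. Tikaradze \cite{Ti} used the Poisson center to show that $A_n$ is not the fixed ring of a larger domain. Those results start from a given group or Hopf algebra. To our knowledge, a classification of subalgebras was previously available only in Knop's graded cofinite case. Singular varieties are not treated here.

\section{Some general facts about cofinite subalgebras}\label{sec:general}

We write $Q(R)$ for the quotient division ring of an Ore domain $R$. Recall that $\DD(X)$ is a finitely generated simple Noetherian domain of finite global dimension and finite Gelfand--Kirillov dimension. Its subalgebras are domains of finite Gelfand--Kirillov dimension, hence Ore domains. See \cite[Chapters~8 and~15]{MR} for these facts.

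\subsection{The index}
The \emph{index} of an extension $R\subseteq A$ of Ore domains is the dimension of $Q(A)$ as a left vector space over $Q(R)$. The first lemma holds in every characteristic.

\begin{lemma}\label{lem:index}
Let $R\subseteq A$ be Ore domains with $A=Re_1+\dots+Re_m$. Then multiplication $Q(R)\otimes_RA\to Q(A)$ is bijective. In particular, the index is at most $m$ and equals the rank of the left $A$-module $A\otimes_RA$.
\end{lemma}

\begin{proof}
Every element of $Q(R)\otimes_RA$ has the form $c^{-1}\otimes a$, so the map is injective. Its image is a finite-dimensional left $Q(R)$-space that contains $1$. Right multiplication by a non-zero $a\in A$ is an injective endomorphism of this space, hence bijective. So the image is $Q(A)$. Finally, $Q(A)\otimes_RA=Q(A)\otimes_{Q(R)}Q(A)$.
\end{proof}

For the rest of this section we put $A=\DD(X)$.

\begin{lemma}\label{lem:fg}
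Every left cofinite subalgebra $R\subseteq A$ contains a finitely generated subalgebra $R_0$ that is left cofinite in $A$ and satisfies $Q(R_0)=Q(R)$.
\end{lemma}

\begin{proof}
Write $A=\sum Re_i$ with $e_1=1$, and choose finitely many algebra generators $a_l$ of $A$. There are $r_{ijl}\in R$ such that
\begin{equation}\label{eq:structure}
e_ia_l=\sum_jr_{ijl}\,e_j\,.
\end{equation}
If $R_0$ contains the $r_{ijl}$, then $\sum R_0e_i$ is a right ideal that contains $1$, so $R_0$ is left cofinite. Adjoining an element of $R\setminus Q(R_0)$ lowers the index, and this can happen only finitely often.
\end{proof}

\begin{lemma}\label{lem:projective}
If $R\subseteq A$ is left cofinite, then $M=A\otimes_RA$ is a finitely generated projective left $A$-module.
\end{lemma}

\begin{proof}
Clearly $M$ is finitely generated. Since $A$ has finite global dimension, it suffices to show that $N=\Ext^i_A(M,A)$ vanishes for $i>0$. This is a finitely generated torsion right $A$-module, so $\GK N\leq\GK A-1$. The right action of $A$ on $M$ makes $N$ a bimodule.

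Suppose that $N\neq0$. Choose a finite-dimensional generating subspace $V\ni1$ of $A$ and a finite-dimensional subspace $N_0$ with $N=N_0A$. For some $c$ we have $VN_0\subseteq N_0V^c$, and thus $V^jN_0\subseteq N_0V^{cj}$ for all $j$. If $aN_0=0$, then $aN=0$, and so $a=0$ because $A$ is simple. Therefore
\[
\dim V^j\leq\dim N_0\cdot\dim N_0V^{cj}\,.
\]
This gives $\GK A\leq\GK N$, a contradiction.
\end{proof}

\subsection{Fixed rings}
Let $G\subseteq\Aut_{\kk}A$ be a finite group.

\begin{lemma}
No element $g\neq1$ of $G$ induces an inner automorphism of $Q(A)$.
\end{lemma}

\begin{proof}
Suppose that $g$ is conjugation by $u$. Then $\{a\in A\mid ua\in A\}$ is a non-zero two-sided ideal, so $u\in A$. Likewise $u^{-1}\in A$. Hence $u$ is a function on $X$. Some power of $u$ is central, so $u$ is constant.
\end{proof}

The Galois theory of outer actions therefore applies. We use the following statements from it, see \cite[Chapters~2 and~5]{Mo} and \cite[Chapter~VII]{Ja}.
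\begin{enumerate}
\item[(G1)] The ring $A^G$ is simple, $A$ is a finitely generated projective $A^G$-module on both sides, and $Q(A^G)=Q(A)^G$.
\item[(G2)] The dimension of $Q(A)$ over $Q(A)^G$ is $|G|$. Every automorphism of $Q(A)$ that fixes $Q(A)^G$ pointwise belongs to $G$. Every intermediate division ring is the fixed ring of a subgroup of $G$.
\end{enumerate}

The argument in the next lemma goes back to \cite{LS}.

\begin{lemma}\label{lem:birational}
Let $R$ be a subalgebra of $B=A^G$.
\begin{enumerate}[i)]
\item If $R$ contains a non-zero left ideal of $B$, then $R$ is left cofinite in $B$.
\item If $Q(R)=Q(B)$ and $R$ is left cofinite in $A$, then $R$ contains a non-zero left ideal of $B$.
\item If $Q(R)=Q(B)$ and $R$ is cofinite in $A$, then $R=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $0\neq Bc\subseteq R$. As $B$ is simple, we can write $1=\sum b_jcb_j'$ with $b_j,b_j'\in B$. Then $B=\sum Rb_j'$.

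ii) Averaging over $G$ is an $R$-linear surjection $A\to B$. Hence $B=\sum Rb_i$ for finitely many $b_i$. Choose $0\neq c\in R$ with $b_ic\in R$ for all $i$. Then $Bc\subseteq R$.

iii) By ii) and its mirror image, $R$ contains $Bc$ and $c'B$ for some non-zero $c,c'$. So it contains $Bcc'B=B$.
\end{proof}

\section{Construction of automorphisms in positive characteristic}\label{sec:charp}

In this section we work at a single prime $p$. The letters $X$, $A$ and $R$ now denote objects of characteristic $p$.

\subsection{Notation and statement}
For a smooth scheme over an arbitrary base ring, $\DD$ denotes the crystalline differential operators, that is, the enveloping algebra of the Lie algebroid of vector fields. In \'etale coordinates $x_1,\dots,x_n$ it has the monomials $\partial^\alpha$ as a basis over the functions. Its formation commutes with base change, and over $\kk$ it is the usual ring of differential operators.

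Let $\kappa$ be an algebraically closed field of characteristic $p$, and let $W$ be its ring of Witt vectors. Let $\cX$ be a smooth affine $W$-scheme whose special fiber $X$ is irreducible of dimension $n$. We put
\[
\cA=\DD(\cX)\,,\qquad A=\cA/p\cA=\DD(X)\,,\qquad Q=Q(A)\,.
\]
Let $Z$ be the center of $A$ and let $F$ be its field of fractions. By \cite{BMR}, $\Spec Z$ is the cotangent bundle of the Frobenius twist $X^{(1)}$, and $A$ is an Azumaya algebra of rank $p^{2n}$ over $Z$. Locally, $Z$ is generated by the $\partial_i^p$ and the $p$-th powers of functions, and the $x_i^p,\partial_i^p$ are \'etale coordinates on $\Spec Z$.

If $\tilde z,\tilde w\in\cA$ lift $z,w\in Z$, then
\[
\{z,w\}=\tfrac1p[\tilde z,\tilde w]\bmod p
\]
defines a Poisson bracket on $Z$, and hence on $F$. It is non-degenerate at every point of $\Spec Z$, because $[\partial_i^p,x_j^p]\equiv p!\,\delta_{ij}$ modulo $p^2$.

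We fix a finitely generated $W$-subalgebra $\cR\subseteq\cA$ with the following properties:
\begin{enumerate}
\item[(H1)] $\cA=\cR e_1+\dots+\cR e_m$, where $m<p$;
\item[(H2)] $\cA\otimes_{\cR}\cA$ is a projective left $\cA$-module.
\end{enumerate}
Let $R$ be the image of $\cR$ in $A$, let $P=Q(R)$, and let $E$ be the center of $P$. By Posner's theorem, $P$ is finite-dimensional over $E$, and $E$ is the field of fractions of the center of $R$.

\begin{proposition}\label{prop:charp}
Under these assumptions the following holds.
\begin{enumerate}[i)]
\item We have $E\subseteq F$ and $Q=P\otimes_EF$. Thus $[F:E]$ is the index of $R$ in $A$.
\item There is a connected \'etale Galois cover $X'\to X$, of degree dividing $m!$, such that the center of $Q(\DD(X'))$ is a Galois extension of $E$.
\item If $F/E$ is Galois, then the action of $\Gal(F/E)$ on the second factor of $Q=P\otimes_EF$ preserves $A$.
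\end{enumerate}
\end{proposition}

Parts i) and ii) are proved in Subsection~\ref{subsec:center}, and part iii) in Subsection~\ref{subsec:regular}. In Subsection~\ref{subsec:bound} we bound the size of the resulting automorphisms.

\subsection{The extension of centers}\label{subsec:center}

\begin{lemma}\label{lem:center}
We have $E=P\cap F$ and $Q=P\otimes_EF$. Moreover, $\{E,E\}\subseteq E$.
\end{lemma}

\begin{proof}
The $F$-span $PF$ of $P$ is a division subalgebra of $Q$. The left dimension of $Q$ over $PF$ divides $p^{2n}$, and it is at most $m<p$ by Lemma~\ref{lem:index}. Hence $PF=Q$, and so $E=P\cap F$. The surjection $P\otimes_EF\to Q$ is injective since its source is simple.

Let $z,w$ be central in $R$. They lie in $Z$. Choose lifts $\tilde z,\tilde w\in\cR$ and write $[\tilde z,\tilde w]=pb$ with $b\in\cA$. Then $p(b\otimes1-1\otimes b)=0$ in $\cA\otimes_{\cR}\cA$. By (H2) this module has no $p$-torsion, so $b\otimes1=1\otimes b$. The same equation then holds for $\{z,w\}$ in $Q\otimes_PQ$, which forces $\{z,w\}\in P$. Thus $\{z,w\}\in E$, and the Leibniz rule gives $\{E,E\}\subseteq E$.
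\end{proof}

This proves part i) of Proposition~\ref{prop:charp}. Put $C=Z\cap E$.

\begin{lemma}
The ring $C$ is a normal affine $\kappa$-domain with field of fractions $E$, and $Z$ is its integral closure in $F$.
\end{lemma}

\begin{proof}
The algebra $R$ is finitely generated and satisfies a polynomial identity. By Shirshov's height theorem (see \cite{Ro}), there are a finite set $\Sigma\subseteq R$ and an integer $h$ such that $R$ is spanned by the products $w_1^{j_1}\cdots w_h^{j_h}$ with $w_i\in\Sigma$. The reduced characteristic polynomial of $w\in\Sigma$ can be computed in $P$ or in $A$, so its coefficients lie in $C$. Let $T\subseteq C$ be the $\kappa$-algebra generated by all these coefficients. Then $TR$ is a finite $T$-module. By (H1) so is $A$, and hence so are $Z$ and $C$.

Every element of $F$ is now a fraction $z/t$ with $z\in Z$ and $t\in T$. If it lies in $E$, then $z\in C$. So $E$ is the field of fractions of $C$. The remaining claims hold because $Z$ is normal.
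\end{proof}

\begin{lemma}\label{lem:unramified}
The extension $C\subseteq Z$ is unramified at every prime $\qq\subseteq Z$ of height one.
\end{lemma}

\begin{proof}
The prime $\pp=\qq\cap C$ has height one. The ramification index $e$ and the residue degree are at most $[F:E]<p$. In particular, the residue extension is separable.

Let $y_1$ be a uniformizer of $C_\pp$, and let $y_2,\dots,y_{2n}\in C_\pp$ lift a separating transcendence basis of its residue field over $\kappa$. If $\pi$ is a uniformizer of $Z_\qq$, then $d\pi,dy_2,\dots,dy_{2n}$ is a basis of $\Omega_{Z_\qq/\kappa}$. As $p\nmid e$, the coefficient $J$ of $d\pi$ in $dy_1$ has valuation $e-1$ in $Z_\qq$. Since the bracket is non-degenerate, the Pfaffian satisfies
\[
\Pf\big(\{y_i,y_j\}\big)\in J\cdot Z_\qq^{\ast}\,.
\]
By Lemma~\ref{lem:center} it lies in $E$, so its valuation is a multiple of $e$. Hence $e$ divides $e-1$, that is, $e=1$.
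\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:charp} ii)]
The extension $F/E$ has degree at most $m<p$, so it is separable. Let $F'$ be its Galois closure, and let $Z'$ be the integral closure of $Z$ in $F'$. The degree $[F':F]$ divides $m!$ and is thus prime to $p$. By Lemma~\ref{lem:unramified}, the height one primes of $C$ are unramified in $F$, hence in $F'$. By purity of the branch locus, $\Spec Z'\to\Spec Z$ is an \'etale Galois cover.

Now $\Spec Z$ is a vector bundle over $X^{(1)}$. An affine space over an algebraically closed field has no non-trivial connected \'etale Galois cover of degree prime to $p$. So our cover splits over the geometric generic fiber of this bundle. This means that $F'=F\otimes_KK'$, where $K$ is the function field of $X^{(1)}$ and $K'/K$ is finite and separable. Let $X''$ be the normalization of $X^{(1)}$ in $K'$. The pull-back of the bundle to $X''$ is normal, so it equals $\Spec Z'$. Restriction to the zero section shows that $X''\to X^{(1)}$ is an \'etale Galois cover. Write $X''=X'^{(1)}$. Then $Z'$ is the center of $\DD(X')$, and $X'$ has the required properties.
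\end{proof}

\subsection{The Galois group preserves the differential operators}\label{subsec:regular}
We now assume that $F/E$ is Galois, with group $G$. This group acts on $Q$, fixes $R$ pointwise and preserves $Z$.

Fix an integer $\ell\geq1$. If $a\in\cA$ is central modulo $p^j$ with $j\geq1$, then $a^p$ is central modulo $p^{j+1}$. Hence, for every $z\in Z$, the power $z^{p^\ell}$ has a lift $z^\sharp$ in the center of $\cA/p^\ell\cA$.

Let $\qq\subseteq Z$ be a prime of height at most one. We denote by $\cA_\qq$ the localization of $\cA/p^\ell\cA$ at the central elements whose reduction is not in $\qq$. It is flat over $W/p^\ell W$, and $\cA_\qq/p\cA_\qq=A_\qq$. For $\qq=0$ we get a local ring $\cA_0$ with residue ring $Q$.

For $r\geq1$ consider the $(\cA_\qq,\cA)$-bimodule
\[
N=\cA_\qq\otimes_{\cR}\underbrace{\cA\otimes_{\cR}\dots\otimes_{\cR}\cA}_{r\ \text{factors}}\,.
\]
By (H2) it is a projective left $\cA_\qq$-module. For $\mathbf{g}=(g_1,\dots,g_r)\in G^r$ define
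\[
\lambda_{\mathbf g}\colon N/pN\longrightarrow Q\,,\quad a_0\otimes\dots\otimes a_r\longmapsto a_0\,g_1(a_1)\cdots g_r(a_r)\,.
\]

\begin{lemma}\label{lem:blocks}
There is a decomposition of bimodules $N=N_{\mathbf g}\oplus N'$ such that $\lambda_{\mathbf g}$ is injective on $N_{\mathbf g}/pN_{\mathbf g}$ and vanishes on $N'/pN'$.
\end{lemma}

\begin{proof}
The left $A_\qq$-module $N/pN$ is projective, hence torsion-free. By Lemmas~\ref{lem:index} and~\ref{lem:center} it embeds into
\[
Q\otimes_P\dots\otimes_PQ=P\otimes_EF\otimes_E\dots\otimes_EF=\bigoplus_{\mathbf h\in G^r}Q\,,
\]
and the coordinates of this embedding are the maps $\lambda_{\mathbf h}$.

By Lemma~\ref{lem:unramified}, the inertia group of $\qq$ is trivial. So for $g\neq h$ in $G$, the elements $z\in Z$ with $g(z)-h(z)\in\qq$ form a proper $\kappa$-subspace. As $\kappa$ is infinite, there is $\theta\in Z$ such that $g(\theta)-h(\theta)\notin\qq$ whenever $g\neq h$. Let $\theta_i$ be multiplication by $\theta^\sharp$ in the $i$-th of the $r$ factors. This is a bimodule endomorphism of $N$, and so is
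\[
\eta=\prod_{i=1}^r\ \prod_{h\neq g_i}\frac{\theta_i-h(\theta)^\sharp}{g_i(\theta)^\sharp-h(\theta)^\sharp}\,,
\]
where the central elements of $\cA_\qq$ act from the left. Modulo $p$, the map $\theta_i$ multiplies the $\mathbf h$-th coordinate by $h_i(\theta)^{p^\ell}$. Hence $\eta$ reduces to the projection onto the $\mathbf g$-th coordinate. In particular, $\eta^2-\eta$ is nilpotent. So some polynomial in $\eta$ is an idempotent with the same reduction as $\eta$. We take its image and its kernel.
\end{proof}

\begin{lemma}\label{lem:lift}
For every $g\in G$ there is a homomorphism of $\cR$-bimodules $\hat g\colon\cA\to\cA_0$ that reduces to $g\colon A\to Q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:blocks} with $\qq=0$ and $r=1$. The summand $N_g$ is projective over the local ring $\cA_0$, and $\lambda_g$ identifies $N_g/pN_g$ with $Q$. Hence $N_g$ is free on the component $n_g$ of $1\otimes1$. Define $\hat g$ by $n_ga=\hat g(a)n_g$. This is a ring homomorphism that lifts $g$. It is $\cR$-linear on both sides, because $n_g$ commutes with $\cR$.
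\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:charp} iii)]
Since $A$ is a projective $Z$-module, it is the intersection of its localizations at the primes of height one. Fix such a prime $\qq$, a uniformizer $\pi$ of $Z_\qq$ and an element $g\in G$. We have to show that $g(A)\subseteq A_\qq$.

The $A_\qq$-bimodule $L=A_\qq\,g(A)\,A\subseteq Q$ contains $1$ and is a finite $Z_\qq$-module. Since $A_\qq$ is Azumaya, we get
\[
L=\pi^{-\nu}A_\qq\quad\text{for some $\nu\geq0$}\,.
\]
We prove in three steps that $\nu=0$. Note that $L$ does not depend on $\ell$.

\begin{enumerate}[a)]
\item \emph{For every $\ell$ there is an $\cA_\qq$-subbimodule $\mathcal L\subseteq\cA_0$ whose image in $Q$ is $L$, and such that $\mathcal L\cap p^v\cA_0=p^v\mathcal L$ for $0\leq v<\ell$.}

Apply Lemma~\ref{lem:blocks} with $r=2$ and $\mathbf g=(g,1)$. By Lemma~\ref{lem:lift} we have a bimodule homomorphism
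\[
\iota\colon N\longrightarrow\cA_0\,,\quad a\otimes b\otimes c\longmapsto a\,\hat g(b)\,c\,,
\]
which reduces to $\lambda_{\mathbf g}$. Put $\mathcal L=\iota(N_{\mathbf g})$. Its image in $Q$ is $L$. It is stable under $\cA_\qq$ on the right as well, since the inverted elements are central in $\cA_0$. As $\lambda_{\mathbf g}$ is injective on $N_{\mathbf g}/pN_{\mathbf g}$, we have $\mathcal L\cap p\cA_0=p\mathcal L$. The claim follows by induction on $v$, using that $\cA_0$ is flat over $W/p^\ell W$.

\item \emph{The module $L$ is stable under Taylor expansion.}

Choose a function $f$ on $\cX$ such that the reduction of $f^p$ is not in $\qq$ and $\cX_f$ has \'etale coordinates $x_1,\dots,x_n$. Let $y$ be one of the operators $x_i,\partial_i$. It defines an element of $\cA_\qq$. The maps $H_j=\ad(y)^j/j!$ preserve $\DD(\cX_f)$. For $y=x_i$ this is seen on the monomials $\partial^\alpha$. For $y=\partial_i$ it holds because $\partial_i^j/j!$ preserves every \'etale $W[x_1,\dots,x_n]$-algebra.

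The ring homomorphism $\Phi_y=\sum_jH_jt^j$ from $\DD(\cX_f)$ to $\DD(\cX_f)[[t]]$ passes to the quotient by $p^\ell$ and extends to localizations. We obtain
\[
\Phi_y\colon\cA_0\longrightarrow\cA_0[[t]]\,,
\]
and its reduction $\Phi_y\colon Q\to Q[[t]]$ does not depend on $\ell$. The equation $\frac{d}{dt}\Phi_y=\ad(y)\circ\Phi_y$ persists under localization, as both sides are derivations along $\Phi_y$. Hence $j!\,H_j=\ad(y)^j$ on $\cA_0$.

Given $j$, let $p^v$ be the exact power of $p$ in $j!$, and take $\ell>v$. For $u\in\mathcal L$, step a) gives
\[
j!\,H_j(u)=\ad(y)^j(u)\in\mathcal L\cap p^v\cA_0=j!\,\mathcal L\,.
\]
By flatness, $H_j(u)\in\mathcal L+p\cA_0$. As $j$ was arbitrary, $\Phi_y(L)\subseteq L[[t]]$.

\item \emph{We have $\nu=0$.}

Modulo $p$, the map $\Phi_{x_i}$ sends $\partial_i^p$ to $\partial_i^p-t^p$, and it fixes the other $\partial_j^p$ and all functions. The map $\Phi_{\partial_i}$ fixes the $\partial_j^p$, and for a function $h$ it sends $h^p$ to $h^p+(\partial_ih)^pt^p+\cdots$. So each $\Phi_y$ maps $Z_\qq$ into $Z_\qq[[t^p]]$. Up to sign, the coefficients of $t^p$ are the $2n$ partial derivatives for the coordinates $x_i^p,\partial_i^p$. One of the partial derivatives of $\pi$ is a unit of $Z_\qq$. For the corresponding $y$, the series $\Phi_y(\pi)$ is non-zero modulo $\pi$.

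By step b), the series $\pi^\nu\Phi_y(\pi)^{-\nu}$ has its coefficients in $A_\qq\cap F=Z_\qq$. Its constant term is $1$, so it is a unit of $Z_\qq[[t]]$. Hence $\pi^\nu$ divides $\Phi_y(\pi)^\nu$, and this forces $\nu=0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{A bound from the valuations at infinity}\label{subsec:bound}
Assume that $X$ is the complement of a reduced divisor $\Delta$ in a smooth projective variety $\overline X$. We put
\[
U(c,c')=H^0\big(\overline X,\ \OO(c'\Delta)\otimes\DD_{\leq c}\big)\subseteq A\,,
\]
where $\DD_{\leq c}$ is the locally free sheaf of operators of order at most $c$.

\begin{lemma}\label{lem:bound}
Let $a\in A$, and suppose that $e_ia=\sum_jr_{ij}e_j$ in $A$ for all $i$, with $r_{ij}\in R\cap U(c,c)$. Then $g(a)\in U(c,3c)$ for every automorphism $g$ of $A$ that fixes $R$ pointwise.
\end{lemma}

\begin{proof}
Let $\delta$ be a degree function on $A$, by which we mean the negative of a real valuation. Choose $i$ such that $\delta(g(e_i))$ is maximal. From $g(e_i)g(a)=\sum_jr_{ij}g(e_j)$ we get
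\begin{equation}\label{eq:bound}
\delta(g(a))\leq\max_{i,j}\delta(r_{ij})\,.
\end{equation}
If $\delta$ is the order, this shows that $g(a)$ has order at most $c$.

Next let $\Delta_0$ be a component of $\Delta$. Choose \'etale coordinates on $\overline X$ at its generic point, and put
\[
\delta\Big(\sum_\alpha f_\alpha\partial^\alpha\Big)=\max_\alpha\big(2|\alpha|-\ord_{\Delta_0}f_\alpha\big)\,.
\]
The $\partial_i$ lower $\ord_{\Delta_0}$ by at most one. So the associated graded ring is a commutative domain, and $\delta$ is a degree function. We have $\delta(r_{ij})\leq3c$. By \eqref{eq:bound}, the coefficients of $g(a)$ have poles of order at most $3c$ along $\Delta_0$.
\end{proof}

\section{\texorpdfstring{Classification of the cofinite subalgebras of $\DD(X)$}{Classification of the cofinite subalgebras of D(X)}}\label{sec:class}

We return to a smooth irreducible affine variety $X$ over $\kk$. If $X'\to X$ is a connected finite \'etale Galois cover with group $H$, then $\DD(X)=\DD(X')^H$. In particular, $\DD(X)$ is cofinite in $\DD(X')$.

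\begin{theorem}\label{thm:main}
Let $R\subseteq\DD(X)$ be a subalgebra.
\begin{enumerate}[i)]
\item $R$ is cofinite if and only if $R=\DD(X')^G$ for a connected finite \'etale Galois cover $X'\to X$ and a finite group $G\subseteq\Aut_{\kk}\DD(X')$ that contains the covering group.
\item $R$ is left cofinite if and only if it lies in a cofinite subalgebra $B\subseteq\DD(X)$ and contains a non-zero left ideal of $B$. One can then take $B=\DD(X)\cap Q(R)$.
\end{enumerate}
\end{theorem}

We first prove the corresponding statement for the quotient division rings.

\begin{proposition}\label{prop:key}
Let $R\subseteq\DD(X)$ be left cofinite. Then there are a connected finite \'etale Galois cover $Y\to X$ and a finite group $G\subseteq\Aut_{\kk}\DD(Y)$ such that $Q(R)=Q(\DD(Y))^G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fg} we may assume that $R$ is finitely generated, and we fix generators. Suppose that $\DD(X)$ is generated as a left $R$-module by $m$ elements, one of which is $1$. Up to isomorphism, $X$ has only finitely many connected \'etale Galois covers of degree dividing $m!$. Let $\mathcal Y$ be the list of these covers, including $X$ itself. For $Y\in\mathcal Y$, the algebra $R$ is left cofinite in $\DD(Y)$. Let $d_Y$ be its index, and fix module generators $e_1=1,\dots,e_{m_Y}$ of $\DD(Y)$, with $m_X=m$.

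\medskip
\emph{Step 1: Spreading out.}
There is a finitely generated subring $S\subseteq\kk$, smooth over $\mathbb Z$, such that the following holds for all $Y\in\mathcal Y$.
\begin{enumerate}[a)]
\item The cover $Y\to X$ extends to an \'etale Galois cover $Y_S\to X_S$ of smooth affine $S$-schemes with geometrically irreducible fibers. The scheme $Y_S$ is the complement of a relative simple normal crossing divisor $\Delta$ in a smooth projective $S$-scheme $\overline Y_S$. The integer $m_Y!$ is invertible in $S$.
\item The ring $\DD(Y_S)$ is a free $S$-module and contains the $e_i$. The generators of $R$ lie in $\DD(X_S)$. For an $S$-algebra $S'$ we denote by $R_{S'}\subseteq\DD(X_{S'})$ the $S'$-subalgebra that they generate.
\item There are finitely many generators $a_l$ of the $S$-algebra $\DD(Y_S)$ that satisfy \eqref{eq:structure} with $r_{ijl}\in R_S$. For some $c$, all $r_{ijl}$ are sections of $\OO(c\Delta)\otimes\DD_{\leq c}$ on $\overline Y_S$. The $S$-module
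\[
U_Y=H^0\big(\overline Y_S,\ \OO(3c\Delta)\otimes\DD_{\leq c}\big)
\]
is free of finite rank, and its formation commutes with base change.
\item The left $\DD(Y_S)$-module $M_S=\DD(Y_S)\otimes_{R_S}\DD(Y_S)$ is projective. In every geometric fiber over $S$ it has rank at least $d_Y$.
\end{enumerate}
Indeed, a), b) and c) follow from resolution of singularities over $\kk$, generic freeness and generic base change. For d), note that $M_S$ is finitely presented and that its formation commutes with base change. By Lemma~\ref{lem:projective}, $M=M_S\otimes_S\kk$ is a direct summand of a finite free module, and the splitting is defined over $S$ once $S$ is large enough. Since $M$ has rank $d_Y$, there are homomorphisms
\[
\DD(Y)^{d_Y}\longrightarrow M\longrightarrow\DD(Y)^{d_Y}
\]
whose composition is a diagonal matrix with non-zero diagonal entries. After enlarging $S$, they are defined over $S$ and these entries are non-zero in every fiber. This gives the bound on the rank. Smoothness over $\mathbb Z$ is arranged last, by inverting one element.

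\medskip
\emph{Step 2: Automorphisms in the closed fibers.}
Take a closed point of $\Spec S$, represented by a homomorphism $s\colon S\to\kappa=\overline{\mathbb F}_p$. By smoothness, $s$ lifts to a homomorphism $S\to W$. For every $Y\in\mathcal Y$, the subalgebra $R_W\subseteq\DD(Y_W)$ satisfies (H1) and (H2). The center $E$ of $Q(R_\kappa)$ does not depend on $Y$.

By a) and Grothendieck's specialization theorem \cite[Expos\'e~XIII]{SGA}, specialization identifies the prime-to-$p$ fundamental groups of $X$ and $X_\kappa$. So every connected \'etale Galois cover of $X_\kappa$ of degree dividing $m!$ is of the form $Y_\kappa$ with $Y\in\mathcal Y$. By Proposition~\ref{prop:charp}~ii), we can therefore choose $Y\in\mathcal Y$ such that the center of $Q(\DD(Y_\kappa))$ is Galois over $E$.

Now apply parts i) and iii) of that proposition to $Y_W$. We get a group $G_s$ of automorphisms of $\DD(Y_\kappa)$ that fix $R_\kappa$ pointwise. By d) and Lemma~\ref{lem:index} we have $d_Y\leq|G_s|\leq m_Y$. By Lemma~\ref{lem:bound}, every $g\in G_s$ maps the generators $a_l$ into $U_Y\otimes_S\kappa$.

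\medskip
\emph{Step 3: Return to characteristic zero.}
Only finitely many covers $Y$ and isomorphism types of groups $G_s$ occur in Step~2. Hence one pair $(Y,G)$ occurs for a Zariski dense set of closed points of $\Spec S$.

Consider the affine space over $S$ of all families $(u_{g,l})$ of elements of $U_Y$, indexed by $g\in G$ and by the generators $a_l$. We impose that $a_l\mapsto u_{g,l}$ respects the relations of $\DD(Y_S)$ and fixes the generators of $R$, and that these endomorphisms form an action of $G$. Since $\DD(Y_S)$ is free over $S$, these are polynomial equations. Faithfulness of the action is an open condition. We obtain an $S$-scheme of finite type whose image in $\Spec S$ is dense. By Chevalley's theorem the image contains the generic point, so this scheme has a $\kk$-point over the inclusion $S\subseteq\kk$.

Thus $G$ acts faithfully on $\DD(Y)$ and fixes $R$. We have $Q(R)\subseteq Q(\DD(Y))^G$. The dimension of $Q(\DD(Y))$ over the first ring is $d_Y$. By (G2), its dimension over the second is $|G|\geq d_Y$. So the two rings coincide.
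\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=\DD(X')^G$, where $G$ contains the covering group $H$. By (G1), $B$ is cofinite in $\DD(X')$. Averaging over $H$ is a surjection of $B$-bimodules $\DD(X')\to\DD(X)$, so $B$ is cofinite in $\DD(X)$.

Now let $R$ be left cofinite. Take $X'=Y$ and $G$ from Proposition~\ref{prop:key}, and put $B=\DD(X')^G$. The covering group fixes $Q(R)$ pointwise, so it lies in $G$ by (G2). Hence
\[
R\subseteq B=\DD(X)\cap Q(R)\quad\text{and}\quad Q(B)=Q(R)\,.
\]
We apply Lemma~\ref{lem:birational} in $\DD(X')$. It shows that $R$ contains a non-zero left ideal of $B$, and that $R=B$ if $R$ is cofinite. This proves i) and one direction of ii). The other direction of ii) follows from i) and Lemma~\ref{lem:birational}~i).
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $R=\DD(X')^G$ be a cofinite subalgebra of $\DD(X)=\DD(X')^H$. Then $R$ is simple, and $\DD(X)$ is a projective $R$-module on both sides. The subalgebras between $R$ and $\DD(X)$ correspond bijectively to the groups between $H$ and $G$. In particular, there are only finitely many of them.
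\end{corollary}

\begin{proof}
The first claims follow from (G1), since $\DD(X)$ is a direct summand of the $R$-bimodule $\DD(X')$. An intermediate subalgebra $R'$ is cofinite in $\DD(X')$. By (G2), $Q(R')$ is the fixed ring of a unique group $K$ with $H\subseteq K\subseteq G$. Lemma~\ref{lem:birational}~iii) gives $R'=\DD(X')^K$.
\end{proof}

\section{Classification of the cofinite subalgebras of the Weyl algebra}\label{sec:Weyl}

\begin{theorem}\label{thm:Weyl}
The map $G\mapsto A_n^G$ is a bijection from the finite subgroups of $\Aut_{\kk}A_n$ to the cofinite subalgebras of $A_n$. Its inverse sends $R$ to the group of all automorphisms that fix $R$ pointwise. The subalgebra $A_n^G$ is maximal in $A_n$ if and only if $G$ has prime order.
\end{theorem}

\begin{proof}
The space $\mathbb A^n_{\kk}$ has no non-trivial connected finite \'etale cover. So the map is surjective by Theorem~\ref{thm:main}. The description of the inverse follows from (G1) and (G2), and the last claim from Corollary~\ref{cor:lattice}.
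\end{proof}

\begin{remark}
By a theorem of Alev \cite{Al}, every finite group of automorphisms of the complex algebra $A_1$ is conjugate to a subgroup of $\SL_2(\mathbb C)$. Up to automorphisms, the cofinite subalgebras of $A_1$ are therefore the fixed rings of the cyclic, binary dihedral and binary polyhedral groups.
\end{remark}

It remains to treat the Bernstein filtration, in which all $x_i$ and $\partial_i$ have degree one. The automorphisms that preserve it form the affine symplectic group $\ASp_{2n}=\kk^{2n}\rtimes\Sp_{2n}(\kk)$. A finite subgroup of $\ASp_{2n}$ has a fixed point in $\kk^{2n}$, so a translation conjugates it into $\Sp_{2n}(\kk)$.

\begin{theorem}\label{thm:Bernstein}
A subalgebra $R\subseteq A_n$ is graded cofinite for the Bernstein filtration if and only if $R=A_n^G$ for a finite subgroup $G\subseteq\ASp_{2n}$.
\end{theorem}

\begin{proof}
If $G\subseteq\ASp_{2n}$ is finite, then $\operatorname{gr}(A_n^G)=(\operatorname{gr}A_n)^G$, and $\operatorname{gr}A_n$ is finite over this ring.

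Conversely, let $R$ be graded cofinite. Choose non-zero $e_1,\dots,e_m\in A_n$ whose leading forms generate $\operatorname{gr}A_n$ over $\operatorname{gr}R$. They generate $A_n$ over $R$ on both sides, so $R=A_n^G$ for a finite group $G$ by Theorem~\ref{thm:Weyl}. Moreover, every $a\in A_n$ can be written as $\sum r_ie_i$ with $r_i\in R$ and $\deg r_i\leq\deg a$. For $g\in G$ this gives
\[
\deg g(a)\leq\deg a+\max_i\deg g(e_i)\,.
\]
Apply this inequality to $a^j$, divide by $j$ and let $j$ tend to infinity. We get $\deg g(a)\leq\deg a$. Hence $G\subseteq\ASp_{2n}$.
\end{proof}

\begin{corollary}\label{cor:generators}
Let $f_1,\dots,f_r\in A_n$ be non-constant, and suppose that the origin is the only common zero of their leading forms in $\kk^{2n}$. Then the stabilizer $G$ of $f_1,\dots,f_r$ in $\ASp_{2n}$ is finite, and $f_1,\dots,f_r$ generate $A_n^G$.
\end{corollary}

\begin{proof}
The ring $\operatorname{gr}A_n$ is finite over the subalgebra generated by the leading forms. Now apply Theorems~\ref{thm:Weyl} and~\ref{thm:Bernstein}.
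\end{proof}

\begin{example}\label{ex:quaternion}
Take $f_1=x^4+\partial^4$ and $f_2=(x\partial+\partial x)^2$ in $A_1$. The symmetrization map $\kk[x,\xi]\to A_1$ is $\ASp_2$-equivariant. Under this map, $f_1$ corresponds to $x^4+\xi^4$, and $f_2$ corresponds to $4x^2\xi^2$ plus a constant. An element of $\ASp_2$ that fixes $x^2\xi^2$ is linear, and its matrix is diagonal or antidiagonal. It fixes $x^4+\xi^4$ exactly when its non-zero entries are fourth roots of unity. So the stabilizer is the quaternion group $G$ generated by
\[
(x,\partial)\longmapsto(\sqrt{-1}\,x,\,-\sqrt{-1}\,\partial)\quad\text{and}\quad(x,\partial)\longmapsto(\partial,\,-x)\,.
\]
By Corollary~\ref{cor:generators} we have $\kk\langle f_1,f_2\rangle=A_1^G$.
\end{example}

\begin{thebibliography}{CEW16}

\bibitem[Al86]{Al}
J.~Alev, \emph{Actions de groupes sur $A_1(\mathbb C)$}, Ring theory (Antwerp, 1985), Lecture Notes in Math., vol.~1197, Springer, 1986.

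\bibitem[BK07]{BK}
A.~Belov-Kanel and M.~Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. \textbf{7} (2007).

\bibitem[BMR08]{BMR}
R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. \textbf{167} (2008).

\bibitem[CEW15]{CEW1}
J.~Cuadra, P.~Etingof and C.~Walton, \emph{Semisimple Hopf actions on Weyl algebras}, Adv. Math. \textbf{282} (2015).

\bibitem[CEW16]{CEW2}
J.~Cuadra, P.~Etingof and C.~Walton, \emph{Finite dimensional Hopf actions on Weyl algebras}, Adv. Math. \textbf{302} (2016), arXiv:1509.01165.

\bibitem[Ja64]{Ja}
N.~Jacobson, \emph{Structure of rings}, revised ed., Amer. Math. Soc. Colloq. Publ., vol.~37, 1964.

\bibitem[Kn06]{Kn}
F.~Knop, \emph{Graded cofinite rings of differential operators}, Michigan Math. J. \textbf{54} (2006), arXiv:math/0403493.

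\bibitem[LS95]{LS}
T.~Levasseur and J.~T.~Stafford, \emph{Invariant differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[MR01]{MR}
J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, revised ed., Grad. Stud. Math., vol.~30, Amer. Math. Soc., 2001.

\bibitem[Mo80]{Mo}
S.~Montgomery, \emph{Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Math., vol.~818, Springer, 1980.

\bibitem[Ro80]{Ro}
L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[SGA1]{SGA}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem[Ti19]{Ti}
A.~Tikaradze, \emph{The Weyl algebra as a fixed ring}, Adv. Math. \textbf{345} (2019), arXiv:1708.07923.

\bibitem[Ts05]{Ts}
Y.~Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. \textbf{42} (2005).

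\end{thebibliography}

\end{document}
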